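\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{\textrm{Br}}
\newcommand{\CR}{\textrm{CR}}
\newcommand{\calL}{{\cal L}}
\newcommand{\aem}{\alpha_\textrm{EM}}
\newcommand{\meV}{{\rm meV}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\TeV}{{\rm TeV}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip=16pt

\begin{center}
{\Large\sf Cancellation of muon transitions and the reach of rare tau decays in models with color-octet particles}

\vspace{3ex}
{\bf Abstract}
\end{center}

Neutrino mass can be generated at one loop by color-octet particles, minimally by two fermions and one scalar or by one fermion and two scalars. For the first option Liao and Liu found, with tri-bimaximal mixing and a heavy scalar, that interference can suppress the rare muon decays while leaving some tau decays observable. We determine how complete the suppression can be, for weak-singlet fermions and arbitrary lepton mixing and octet masses. The condition for $\mu\to e\gamma$ to vanish is solved in closed form, and an exact sum rule ties the amplitudes of $\mu\to3e$ to the neutrino mass matrix $M$. It follows that all one-loop muon transitions can be cancelled if and only if $M_{e\mu}=0$. This is impossible for the normal hierarchy and requires a Dirac phase near $\pm92^\circ$ for the inverted one. Even then a logarithmically enhanced tau loop restores $\mu-e$ conversion. We turn these residual effects into upper bounds on tau decays. The second option escapes the bounds. There a symmetry suppresses the muon transitions to all orders, for either hierarchy and any phases, so that $\tau\to\mu\gamma,~3\mu$ at the $10^{-8}$ level are compatible with muon rates of order $10^{-20}$ or less.

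\newpage

\section{Introduction}

If neutrino mass is a radiative effect \cite{Ma,review}, the particles that generate it may have TeV masses and sizable couplings to leptons. In the model of Fileviez Perez and Wise \cite{FW} they are color octets, which hadron colliders could produce in large numbers \cite{Han}. The same couplings induce lepton flavor violating (LFV) transitions. The limits on the muon are \cite{MEG,SINDRUM,SINDRUM2}
\begin{equation}
\Br(\mu\to e\gamma)<1.5\times10^{-13},\quad
\Br(\mu\to3e)<10^{-12},\quad
\CR({\rm Au})<7\times10^{-13},
\end{equation}
where $\CR$ is the rate of $\mu-e$ conversion relative to muon capture. The limits on $\tau\to\mu\gamma$ and $\tau\to3\mu$ are only $4.2\times10^{-8}$ and $1.9\times10^{-8}$ \cite{Belle}. Since lepton mixing is large, a tau signal requires some mechanism that suppresses the muon transitions.

Liao and Liu \cite{LL} proposed interference between two octet fermions as such a mechanism. They solved the cancellation condition for tri-bimaximal mixing in the heavy scalar limit, and found numerically that $\tau\to3\mu$ could approach its limit for the normal hierarchy (NH) and be a few times smaller for the inverted hierarchy (IH). Choubey et al.\ \cite{Choubey} noted that $\mu\to e\gamma$ can also vanish for degenerate fermions at special phases. Li, Liao and Ma \cite{LLM} added $\mu-e$ conversion at one loop and studied the muon observables for degenerate fermions. For the colorless analog \cite{Ma}, the complete one-loop amplitudes are given in Refs.~\cite{TV,Hundi}, and the numerical study in Ref.~\cite{Hundi} finds $\Br(\tau\to3\mu)$ up to about $10^{-10}$. These works do not decide whether the muon transitions can all be cancelled together, or what remains if they cannot.

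In this work we answer that question for the scenario with two fermions, using an identity that holds over its whole parameter space. We then show that the other minimal scenario, which was set aside in Ref.~\cite{LL}, admits a far stronger suppression that survives radiative corrections.

Several of our tools come from elsewhere. Reconstructing Yukawa couplings from the neutrino mass matrix and a Hermitian LFV matrix is a method developed for the supersymmetric seesaw \cite{DI,Ibarra}. That a rank-two mass matrix with $M_{e\mu}=0$ requires the IH and a nearly maximal Dirac phase was shown by Harigaya, Ibe and Yanagida \cite{HIY}. The QED mixing of four-lepton operators into conversion is standard \cite{CDPS}, and it is known that $\tau\to e$ and $\tau\to\mu$ transitions together induce $\mu\to e$ \cite{IS}. Approximate conservation of electron number is an old way to favor $\tau\to\mu\gamma$, see for instance Ref.~\cite{Goto}, and a colorless model with one fermion and two scalars was studied in Ref.~\cite{HI}. To our knowledge the sum rule, the classification and bounds that follow from it, and the protected solution of the octet model are new.

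We parametrize the couplings in section 2 and derive the amplitudes and the basic identity in section 3. The cancellation is analyzed in section 4 and evaluated with current data in section 5. Section 6 contains our conclusions, and the loop integrals are treated in Appendix A.

\section{Parametrization of couplings in minimal octet models}

The new fields are scalars $S_r\sim(8,2,1/2)$ and Majorana fermions $\rho_x\sim(8,1,0)$. This is case A of Ref.~\cite{LL}. With color indices suppressed and $\Phi$ the Higgs doublet, the relevant interactions are
\begin{equation}
-\calL=z^r_{\alpha x}\overline{L_{L\alpha}}\tilde S_r\rho_x
+\frac12\lambda_{rs}(\Phi^\dagger S_r)(\Phi^\dagger S_s)+\textrm{h.c.}
\end{equation}
We neglect the couplings of the scalars to quarks. In both minimal scenarios the neutrino mass matrix has rank two. We define it as $M=U\,\textrm{diag}(m_{\nu_i})\,U^T$, the complex conjugate of the matrix in Ref.~\cite{LL}. The nonzero masses are $m_-<m_+$, and $U_{\alpha0}$ denotes the column of the mixing matrix for the massless neutrino, which is the first for NH and the third for IH.

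Consider first one scalar of mass $m_0$ and two fermions of masses $m_x$, with $r_x=m_x^2/m_0^2$. Then \cite{FW,LL}
\begin{equation}
M_{\alpha\beta}=\sum_{x=1}^2\mu_xz_{\alpha x}z_{\beta x},\qquad
\mu_x=\frac{C\lambda v^2m_x}{32\pi^2m_0^2}\,
\frac{1-r_x+r_x\ln r_x}{(1-r_x)^2},
\label{eq_M}
\end{equation}
where $C=8$, $v=246~\GeV$, and we may take $\mu_x>0$. The columns of $z$ span the range of $M$ and are therefore orthogonal to $U_{\alpha0}$. This fixes the tau couplings in terms of the others:
\begin{equation}
z_{\tau x}=k_ez_{ex}+k_\mu z_{\mu x},\qquad
k_\alpha=-U^*_{\alpha0}/U^*_{\tau0}.
\label{eq_k}
\end{equation}
Conversely, couplings that obey eq (\ref{eq_k}) and reproduce the $e\mu$ block of $M$ reproduce all of $M$. The determinant of the block has the modulus
\begin{equation}
\Delta\equiv|M_{ee}M_{\mu\mu}-M_{e\mu}^2|
=\mu_1\mu_2|z_{e1}z_{\mu2}-z_{e2}z_{\mu1}|^2
=m_-m_+|U_{\tau0}|^2>0.
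\label{eq_Delta}
\end{equation}

With one fermion of mass $m_1$ and two scalars of masses $m_{0r}$, the same diagram gives $M_{\alpha\beta}=\sum_{r,s}\mu_{rs}z^r_\alpha z^s_\beta$, where
\begin{equation}
\mu_{rs}=\frac{C\lambda_{rs}v^2m_1}{32\pi^2}\int_0^\infty
\frac{q^2\,dq^2}{(q^2+m_1^2)(q^2+m_{0r}^2)(q^2+m_{0s}^2)}.
\end{equation}
Here $\mu_{rs}$ is an arbitrary symmetric matrix, whereas in eq (\ref{eq_M}) it was diagonal in the mass basis. For any $y,\epsilon>0$, every $M$ of rank two with $U_{\tau0}\ne0$ is reproduced by
\begin{gather}
z^1=y\,(0,1,k_\mu)^T,\qquad z^2=\epsilon\,(1,0,k_e)^T,\nonumber\\
\mu_{11}=\frac{M_{\mu\mu}}{y^2},\qquad
\mu_{12}=\frac{M_{e\mu}}{y\epsilon},\qquad
\mu_{22}=\frac{M_{ee}}{\epsilon^2}.
\label{eq_two}
\end{gather}
We return to this solution at the end of section 4. Until then we work with two fermions.

\section{Radiative, leptonic and conversion amplitudes}

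The anapole and dipole form factors for $\ell_\delta\to\ell_\alpha\gamma^*$ are \cite{LL}
\begin{equation}
T_1=e^2\sum_xz_{\alpha x}z^*_{\delta x}F_1(r_x),\qquad
T_2=e^2D_{\alpha\delta},\qquad
D_{\alpha\delta}=\sum_xz_{\alpha x}z^*_{\delta x}F_2(r_x),
\end{equation}
with the positive functions $F_{1,2}$ given in Appendix A. The $Z$ and Higgs penguins are suppressed by lepton masses \cite{LLM,TV}. The box diagrams, which we calculate in Appendix A, yield
\begin{align}
\calL_\Box&=\frac{C}{32\pi^2m_0^2}\sum_{\alpha,\beta,\gamma,\delta}
b_{\alpha\delta\beta\gamma}\,
\bar\ell_\alpha\gamma^\mu P_L\ell_\delta~
\bar\ell_\beta\gamma_\mu P_L\ell_\gamma,\nonumber\\
b_{\alpha\delta\beta\gamma}&=-\frac12\sum_{x,y}\Big[
H_{xy}(z_{\alpha x}z_{\beta y}+z_{\beta x}z_{\alpha y})z^*_{\delta x}z^*_{\gamma y}
-J_{xy}z_{\alpha y}z_{\beta y}z^*_{\delta x}z^*_{\gamma x}\Big].
\label{eq_box}
\end{align}
The functions $H_{xy}$ and $J_{xy}$ of $r_x,r_y$ are symmetric and positive.

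Let $\kappa=G_Fm_0^2$, $B=b_{\alpha\delta\alpha\alpha}$, $L=\ln(m_\delta^2/m_\alpha^2)$ and $\Br_0=\Br(\ell_\delta\to\ell_\alpha\nu\bar\nu)$. The standard rate formulas \cite{TV} become, after completing squares,
\begin{align}
\Br(\ell_\delta\to\ell_\alpha\gamma)&=
\Br_0\,\frac{12\aem}{\pi\kappa^2}|D_{\alpha\delta}|^2,
\label{eq_rad}\\
\Br(\ell_\delta\to3\ell_\alpha)&=\frac{\Br_0}{32\pi^4\kappa^2}
\Big[2|B+T_1-2T_2|^2+|T_1-2T_2|^2+(8L-34)|T_2|^2\Big].
\label{eq_3l}
\end{align}
The coefficient $8L-34$ is $51.3$ for $\mu\to3e$ and $11.2$ for $\tau\to3\mu$.

Up to the color factor, our $B$ agrees with Ref.~\cite{TV}. It differs from Refs.~\cite{LL,LLM} in two ways. The $J$ term, which arises from two Majorana mass insertions, is absent there. In addition their $H$ term for $\ell_\delta\to3\ell_\alpha$ is twice ours, because an amplitude that already contains both orderings of the identical leptons was antisymmetrized once more.

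For a vanishing dipole the conversion rate is \cite{KKO,LLM}
\begin{equation}
\CR=\frac{m_\mu^5(V^p)^2}{\pi^4m_0^4\Gamma_\textrm{capt}}|T_1+\delta T_1|^2,
\qquad
\CR({\rm Au})=\frac{0.0203}{\kappa^2}|T_1+\delta T_1|^2,
\label{eq_CR}
\end{equation}
using $V^p=0.0974$ and $\Gamma_\textrm{capt}=13.07\times10^6~{\rm s}^{-1}$ for gold. We have included a two-loop term $\delta T_1$, which matters once $T_1$ is cancelled. It is obtained by closing a lepton line of $\calL_\Box$ and attaching a photon to it. The four contractions are equal by the Fierz identity, and only the vector half of the closed current contributes. The current $\bar e\gamma^\mu P_L\mu$ thus couples to $\bar\ell\gamma_\mu\ell$ with the strength $Cb_{e\mu\ell\ell}/(16\pi^2m_0^2)$, and the loop is the ordinary vacuum polarization. To leading logarithmic accuracy,
\begin{equation}
\delta T_1=-\sum_{\ell=e,\mu,\tau}\Pi_\ell\,b_{e\mu\ell\ell},\qquad
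\Pi_\ell=\frac{\aem}{3\pi}\ln\frac{\Lambda^2}{\max(m_\ell^2,m_\mu^2)},
\label{eq_dT}
\end{equation}
where $\Lambda$ is of the order of the octet masses.

We now relate the coefficients $b_{e\mu\ell\ell}$ to the neutrino mass matrix. Define $p_x=z_{ex}z^*_{\mu x}$ and $h=zz^\dagger$. From eq (\ref{eq_box}),
\begin{equation}
2b_{e\mu\ell\ell}=\sum_{x,y}\Big[-H_{xy}p_x|z_{\ell y}|^2
-H_{xy}(z_{ey}z^*_{\ell y})(z_{\ell x}z^*_{\mu x})
+J_{xy}(z_{ey}z_{\ell y})(z_{\mu x}z_{\ell x})^*\Big].
\end{equation}
For $x=y$ each product of couplings equals $p_x|z_{\ell x}|^2$. The terms with $x\ne y$ share the factor $H_{12}$ or $J_{12}$, and their sums can be completed:
\begin{align}
\sum_{x\ne y}(z_{ey}z^*_{\ell y})(z_{\ell x}z^*_{\mu x})
&=h_{e\ell}h_{\ell\mu}-\sum_xp_x|z_{\ell x}|^2,\nonumber\\
\mu_1\mu_2\sum_{x\ne y}(z_{ey}z_{\ell y})(z_{\mu x}z_{\ell x})^*
&=M_{e\ell}M^*_{\mu\ell}-\sum_x\mu_x^2p_x|z_{\ell x}|^2.
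\end{align}
Furthermore $h_{e\mu}=p_1+p_2$, and eqs (\ref{eq_k}) and (\ref{eq_Delta}) give
\begin{equation}
h_{e\ell}h_{\ell\mu}-h_{e\mu}h_{\ell\ell}
=-(z_{e1}z_{\ell2}-z_{e2}z_{\ell1})(z_{\mu1}z_{\ell2}-z_{\mu2}z_{\ell1})^*
=\delta_{\ell\tau}\frac{k_e^*k_\mu\Delta}{\mu_1\mu_2}.
\end{equation}
Collecting terms and using $k_e^*k_\mu\Delta=m_-m_+U_{e0}U^*_{\mu0}$, we arrive at the identity
\begin{align}
b_{e\mu\ell\ell}&=b^0_\ell+\beta_{\ell1}p_1+\beta_{\ell2}p_2,
\label{eq_id}\\
b^0_\ell&=\frac{J_{12}M_{e\ell}M^*_{\mu\ell}
-\delta_{\ell\tau}H_{12}m_-m_+U_{e0}U^*_{\mu0}}{2\mu_1\mu_2},\nonumber\\
\beta_{\ell x}&=-\sum_yH_{xy}|z_{\ell y}|^2
+\frac12\Big(J_{xx}-\frac{\mu_x^2}{\mu_1\mu_2}J_{12}\Big)|z_{\ell x}|^2.\nonumber
\end{align}
The muon penguins are linear in $p_{1,2}$. The remainder $b^0_\ell$ is fixed by neutrino data, the octet masses and $\lambda$, so no adjustment of the couplings can change it.

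\section{Cancellation of muon transitions}

We begin with $\mu\to e\gamma$. Let $f_x=F_2(r_x)/\mu_x$ and $R=f_1/f_2$, a ratio that depends only on $r_{1,2}$. In terms of the $2\times2$ matrix $V_{\alpha x}=\sqrt{F_2(r_x)}\,z_{\alpha x}$, with $\alpha=e,\mu$, the $e\mu$ blocks of $D$ and $M$ are $VV^\dagger$ and $V\textrm{diag}(1/f_x)V^T$. Hence $D_{e\mu}=0$ exactly when $V=\textrm{diag}(\sqrt{D_{ee}},\sqrt{D_{\mu\mu}})W$ with $W$ unitary, in which case
\begin{equation}
\frac{M_{\alpha\beta}}{\sqrt{D_{\alpha\alpha}D_{\beta\beta}}}
=\big[W\textrm{diag}(1/f_1,1/f_2)W^T\big]_{\alpha\beta}.
\label{eq_takagi}
\end{equation}
By Takagi factorization, such a $W$ exists if and only if the symmetric matrix on the left has the singular values $1/f_{1,2}$. We equate their product and the sum of their squares. With $w=D_{ee}/D_{\mu\mu}$ this gives
\begin{equation}
D_{ee}D_{\mu\mu}=f_1f_2\Delta,\qquad
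\frac{|M_{ee}|^2}{w}+w|M_{\mu\mu}|^2=X\equiv
\Delta\Big(R+\frac1R\Big)-2|M_{e\mu}|^2.
\label{eq_sol}
\end{equation}
For $M_{ee}M_{\mu\mu}\ne0$ the cancellation is therefore possible if and only if $X\ge2|M_{ee}M_{\mu\mu}|$, and then
\begin{equation}
w_\pm=\frac{X\pm\sqrt{X^2-4|M_{ee}M_{\mu\mu}|^2}}{2|M_{\mu\mu}|^2}.
\label{eq_w}
\end{equation}
The couplings follow from eqs (\ref{eq_takagi}) and (\ref{eq_k}). In particular $D_{e\tau}=k_e^*D_{ee}$ and $D_{\mu\tau}=k_\mu^*D_{\mu\mu}$, so that
\begin{equation}
\frac{\Br(\tau\to e\gamma)}{\Br(\tau\to\mu\gamma)}
=\frac{\Br(\tau\to e\nu\bar\nu)}{\Br(\tau\to\mu\nu\bar\nu)}\,
\frac{|U_{e0}|^2}{|U_{\mu0}|^2}\,w_\pm^2.
\label{eq_ratio}
\end{equation}
As a check, take NH, real tri-bimaximal mixing and a heavy scalar, for which $R=m_2/m_1$. The existence condition becomes $R+1/R\ge2+8m_-/(3m_+)$. This reproduces the excluded interval $0.51<R<1.97$ of Ref.~\cite{LL}.

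Next we turn to $\mu\to3e$, without assuming $D_{e\mu}=0$. We prove in Appendix A that $F_1/F_2$ is strictly increasing. For $m_1\ne m_2$ there are thus unique real numbers $a_{1,2}$ such that
\begin{equation}
\beta_{ex}=e^2\big[a_1F_1(r_x)+a_2F_2(r_x)\big],\qquad x=1,2.
\end{equation}
For $m_1=m_2$ we have $\beta_{e1}=\beta_{e2}$, and the same equations can be solved with $a_1=0$. In either case eq (\ref{eq_id}) becomes a sum rule for the three amplitudes of $\mu\to3e$:
\begin{equation}
B-a_1T_1-a_2T_2=b_e^0=\frac{J_{12}}{2\mu_1\mu_2}M_{ee}M^*_{e\mu}.
\label{eq_sum}
\end{equation}
Its left side equals $(B+T_1-2T_2)-(1+a_1)(T_1-2T_2)-(2a_1+a_2)T_2$. Applying the Cauchy--Schwarz inequality with the weights in eq (\ref{eq_3l}), we find for all values of the parameters
\begin{equation}
\Br(\mu\to3e)\ge\frac{|b_e^0|^2}{32\pi^4\kappa^2N},\qquad
N=\frac12+(1+a_1)^2+\frac{(2a_1+a_2)^2}{8L-34}.
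\label{eq_floor}
\end{equation}

The data imply $M_{ee}\ne0$ for both hierarchies, as shown in section 5. The one-loop rate of $\mu\to3e$ can therefore vanish only if $M_{e\mu}=0$. Conversely, if $M_{e\mu}=0$ the mass matrix is reproduced by
\begin{equation}
z_{e1}=\sqrt{M_{ee}/\mu_1},\qquad z_{\mu2}=\sqrt{M_{\mu\mu}/\mu_2},\qquad
z_{e2}=z_{\mu1}=0,
\label{eq_texture}
\end{equation}
or by the same choice with the fermions interchanged. Then $p_1=p_2=0$, and hence $T_1=T_2=B=0$. We have established the following result.

\begin{quote}
{\it For any octet masses and any $\lambda$, the couplings can be chosen to cancel $\mu\to e\gamma$, $\mu\to3e$ and $\mu-e$ conversion at one loop if and only if $M_{e\mu}=0$.}
\end{quote}

The residual muon rates limit the tau decays. The link is provided by two inequalities derived in Appendix A,
\begin{equation}
J_{12}\ge48\sqrt{r_1r_2}\,F_2(r_1)F_2(r_2),\qquad
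J_{11}\ge80\,r_1F_2(r_1)^2.
\label{eq_ineq}
\end{equation}
Define $\overline{\Br}=[\Br(\tau\to e\gamma)\Br(\tau\to\mu\gamma)]^{1/2}$. With $\Br_0=0.178$ and $0.174$, eq (\ref{eq_rad}) gives $\overline{\Br}=4.91\times10^{-3}|D_{e\tau}D_{\mu\tau}|/\kappa^2$. When $D_{e\mu}=0$ we have $|D_{e\tau}D_{\mu\tau}|=f_1f_2m_-m_+|U_{e0}U_{\mu0}|$, while eq (\ref{eq_ineq}) gives $|b_e^0|\ge24\sqrt{r_1r_2}f_1f_2|M_{ee}M_{e\mu}|$. Eq (\ref{eq_floor}) then implies
\begin{equation}
\overline{\Br}\le0.012\sqrt N\,
\frac{m_-m_+|U_{e0}U_{\mu0}|}{|M_{ee}M_{e\mu}|}\,
\frac{\sqrt{\Br(\mu\to3e)}}{G_Fm_1m_2}.
\label{eq_general}
\end{equation}
This holds for all masses, but $N$ grows with the electron couplings.

Bounds free of the couplings are obtained when both muon penguins are cancelled, $T_1=T_2=0$. Since $F_1/F_2$ is strictly monotonic, there are only two possibilities. Either $m_1=m_2$, or $p_1=p_2=0$. As $\Delta\ne0$, the latter is the texture (\ref{eq_texture}).

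If $m_1=m_2$, then $R=1$ and the triangle inequality gives $X\le2|M_{ee}M_{\mu\mu}|$. Equality must hold for a solution to exist, so $w=|M_{ee}/M_{\mu\mu}|$. The sum rule and the second inequality in eq (\ref{eq_ineq}) now give
\begin{equation}
|B|=|b_e^0|\ge40\,r_1\,wD_{\mu\mu}^2\frac{|M_{ee}M_{e\mu}|}{\Delta}.
\end{equation}
The bracket in eq (\ref{eq_3l}) is at least $\frac23|B|^2$ for any $T_{1,2}$, by the Cauchy--Schwarz step above with $a_1=a_2=0$. We use this weaker form so that higher order corrections to the penguins cannot spoil the result:
\begin{equation}
\Br(\tau\to\mu\gamma)\le8.3\times10^{-3}\,\Xi\,
\frac{\sqrt{\Br(\mu\to3e)}}{G_Fm_1^2},\qquad
\Xi=\frac{m_-m_+|U_{\mu0}|^2|M_{\mu\mu}|}{|M_{ee}|^2|M_{e\mu}|}.
\label{eq_deg}
\end{equation}

For the texture (\ref{eq_texture}), which the data allow only for IH, we have $b_{e\mu ee}=b_{e\mu\mu\mu}=0$ and $b_{e\mu\tau\tau}=b^0_\tau$. The two terms in $b_\tau^0$ cannot cancel. Indeed, $M_{e\mu}=0$ and unitarity imply
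\begin{equation}
M_{e\tau}M^*_{\mu\tau}=(MM^\dagger)_{e\mu}
=-m_-^2U_{e3}U^*_{\mu3}+(m_+^2-m_-^2)U_{e2}U^*_{\mu2}.
\end{equation}
The last term is less than $0.13$ times the first in modulus over the $3\sigma$ ranges of Ref.~\cite{NuFit}. The $J$ and $H$ terms in $b_\tau^0$ therefore make an acute angle in the complex plane, and their sum exceeds the $J$ term in modulus. Since $|M_{e\tau}M_{\mu\tau}|=|k_ek_\mu|\Delta$, it follows that
\begin{equation}
|b_{e\mu\tau\tau}|\ge\frac{J_{12}|k_ek_\mu|\Delta}{2\mu_1\mu_2}
\ge24\sqrt{r_1r_2}\,|D_{e\tau}D_{\mu\tau}|.
\end{equation}
Inserting this into eqs (\ref{eq_dT}) and (\ref{eq_CR}), we obtain at leading logarithmic accuracy
\begin{equation}
\overline{\Br}\le\frac{1.44\times10^{-3}}{\Pi_\tau}\,
\frac{\sqrt{\CR({\rm Au})}}{G_Fm_1m_2}.
\label{eq_IH}
\end{equation}
Thus even the exact one-loop cancellation leaves a conversion signal tied to the tau rates.

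The same effect operates in the heavy scalar limit of Ref.~\cite{LL}. There $H_{xy}\to1/4$ and $J_{xy}\to0$, and both penguins are proportional to $h_{e\mu}$. Setting $h_{e\mu}=0$ in eq (\ref{eq_box}) gives $b_{e\mu ee}=b_{e\mu\mu\mu}=0$ and
\begin{equation}
b_{e\mu\tau\tau}=-\frac18k_e^*k_\mu h_{ee}h_{\mu\mu},\qquad
b_{\mu\tau\mu\mu}=-\frac14k_\mu^*h_{\mu\mu}^2.
\end{equation}
When the box dominates $\tau\to3\mu$, as it does for the large couplings needed to make the decay observable in this limit, the size of the couplings drops out of the ratio
\begin{equation}
\frac{\CR({\rm Au})}{\Br(\tau\to3\mu)}\approx45\,\Pi_\tau^2|k_e|^2w_\pm^2.
\label{eq_heavy}
\end{equation}

These limitations have a common origin. Eq (\ref{eq_w}) fixes the size of the electron couplings relative to the muon couplings. With two scalars this constraint is absent, because $\epsilon$ in eq (\ref{eq_two}) is free.

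To see what this freedom achieves, consider electron number, acting only on the first lepton generation, and the parity $S_2\to-S_2$. In eq (\ref{eq_two}) the only coupling that violates electron number is $z_e^2=\epsilon$, and it is odd under the parity. Let all odd couplings be at most of order $\epsilon$, with the $S_1$--$S_2$ mixing mass measured in units of the octet masses. This choice is radiatively stable, since the parity is restored when they vanish. Any diagram for a $\mu\to e$ or $\tau\to e$ transition must contain $z_e^2$ or its conjugate. Its external standard model particles are even, so it must contain a second odd coupling as well. The same counting applies to the induced mixing of the electron with the other charged leptons. Finally, the values of $\lambda_{rs}$ required by eq (\ref{eq_two}) satisfy $|\lambda_{12}|\lesssim\epsilon$ and $|\lambda_{22}|\lesssim1$ for TeV masses, $y\sim1$ and $\epsilon\gtrsim10^{-5}$. We conclude as follows.

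\begin{quote}
{\it With one octet fermion and two octet scalars, for either hierarchy and any phases, all $\mu\to e$ and $\tau\to e$ amplitudes are $O(\epsilon^2)$ at every order of perturbation theory, while the $\tau\to\mu$ amplitudes are unsuppressed.}
\end{quote}

With $r=m_1^2/m_{01}^2$ and $\kappa=G_Fm_{01}^2$, the $\tau\to\mu$ amplitudes to be used in eqs (\ref{eq_rad}) and (\ref{eq_3l}) are
\begin{equation}
T_i=e^2k_\mu^*y^2F_i(r),\qquad
B=k_\mu^*y^4\Big[\frac12J(r,r)-H(r,r)\Big].
\label{eq_tau}
\end{equation}

\section{Numerical analysis}

All numbers below are direct evaluations of the preceding formulas. We use NuFit 7.0 \cite{NuFit}, in the variant labelled ATM-IC23. Its central values for NH (IH) are
\begin{gather}
s_{12}^2=0.3039~(0.3034),\quad s_{23}^2=0.480~(0.553),\quad
s_{13}^2=0.02240~(0.02245),\nonumber\\
\Delta m^2_{21}=7.451~(7.438)\times10^{-5}~{\rm eV}^2,\quad
m_+^2=2.514~(2.526)\times10^{-3}~{\rm eV}^2,
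\end{gather}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.

Taking the least favorable ends of the $3\sigma$ ranges for the masses and for $|U_{\alpha i}|$, we have for NH
\begin{align}
|M_{ee}|&\ge m_-|U_{e2}|^2-m_+|U_{e3}|^2>1.1~\meV,\nonumber\\
|M_{e\mu}|&\ge m_+|U_{e3}U_{\mu3}|-m_-|U_{e2}U_{\mu2}|>1.3~\meV.
\end{align}
For the NH, which the global fit prefers, $\mu\to3e$ can therefore never be cancelled with two fermions. For IH the same estimate gives $|M_{ee}|>16~\meV$. Here a suitable Majorana phase sets $M_{e\mu}=0$ provided $m_-|U_{e1}U_{\mu1}|=m_+|U_{e2}U_{\mu2}|$, that is,
\begin{equation}
\cos\delta=\frac{s_{12}^2c_{12}^2c_{23}^2(m_+^2-m_-^2)
+s_{23}^2s_{13}^2(m_+^2s_{12}^4-m_-^2c_{12}^4)}
{2s_{12}c_{12}s_{23}c_{23}s_{13}(m_-^2c_{12}^2+m_+^2s_{12}^2)}\approx-0.029.
\end{equation}
This is the relation of Ref.~\cite{HIY} with updated input. The solution $\delta\approx268^\circ$ lies within the $1\sigma$ range $(287^{+22}_{-26})^\circ$ of the IH fit.

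Consider next the NH points of Ref.~\cite{LL} with real tri-bimaximal mixing, $m_0=10~\TeV$ and $m_1=2m_2$. With the neutrino masses used there, eq (\ref{eq_w}) gives $w_\pm=0.123,~0.091$. Since $|k_e|=2$ and $\Pi_\tau=0.0134$, the ratio (\ref{eq_heavy}) is $4.9\times10^{-4}$ or $2.7\times10^{-4}$. The limit on conversion then requires $\Br(\tau\to3\mu)\lesssim3\times10^{-9}$ at these points, well below the direct limit.

To illustrate the coupling-independent bounds we take $m_{1,2}\ge2.5~\TeV$ and central values of the oscillation parameters. For NH both penguins can vanish only if $m_1=m_2$. One solution has $\delta=\pi$ and opposite CP parities of the massive neutrinos, with $(M_{ee},M_{e\mu},M_{\mu\mu})=(-1.44,-8.24,19.8)~\meV$. Then $\Xi=48$, and eq (\ref{eq_deg}) already gives $\Br(\tau\to\mu\gamma)<6\times10^{-9}$. For arbitrary phases we have $|M_{ee}|\ge1.44~\meV$, $|M_{e\mu}|\ge2.04~\meV$, $|M_{\mu\mu}|\le27.3~\meV$ and $|U_{\mu1}|^2\le0.235$, so that $\Xi<660$. A null result at the proposed sensitivity $\Br(\mu\to3e)\sim10^{-16}$ \cite{Mu3e} would imply $\Br(\tau\to\mu\gamma)<8\times10^{-10}$ for all phases, couplings and scalar masses.

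For the IH texture, $\Lambda\ge1~\TeV$ gives $\Pi_\tau\ge0.0098$, and eq (\ref{eq_IH}) with the present limit yields $\overline{\Br}\lesssim1.7\times10^{-9}$. Here $|M_{ee}|=48.0~\meV$ and $|M_{\mu\mu}|=22.7~\meV$. With the labelling of eq (\ref{eq_texture}), $w=R|M_{ee}/M_{\mu\mu}|$ and the ratio (\ref{eq_ratio}) is $0.19R^2$.

Finally we take the scenario with two scalars, with $m_{01}=1.5~\TeV$, $m_1=3~\TeV$ and $y^2=3.5$. For NH at the best fit $\delta=207^\circ$ we have $|k_\mu|=0.70$. At $r=4$ the loop functions are $F_1=0.0282$, $F_2=0.0205$, $H=0.0362$ and $J=0.138$. Eq (\ref{eq_tau}) then gives
\begin{equation}
\Br(\tau\to\mu\gamma)=1.8\times10^{-8},\qquad
\Br(\tau\to3\mu)=1.3\times10^{-8},
\end{equation}
both just under the present limits. The coupling $y=1.9$ is perturbative but large, so corrections of tens of percent should be expected. For $\epsilon=10^{-4}$ and $m_{02}\sim m_{01}$, eq (\ref{eq_two}) requires $|\lambda_{11}|\sim10^{-11}$, $|\lambda_{12}|\lesssim10^{-7}$ and $|\lambda_{22}|\lesssim10^{-3}$. This hierarchy is an input. The muon amplitudes are of order $\epsilon^2=10^{-8}$ or smaller, which corresponds to branching ratios and conversion rates of order $10^{-20}$ or less.

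\section{Conclusion}

We have determined how far the muon transitions can be suppressed in the minimal color-octet models with weak-singlet fermions. With two fermions the cancellation of $\mu\to e\gamma$ has a closed solution for arbitrary mixing and masses, which fixes the ratio of the two radiative tau decays up to a twofold choice. The sum rule (\ref{eq_sum}) shows that the one-loop cancellation can be completed exactly when $M_{e\mu}=0$. This excludes the normal hierarchy, and for the inverted one it leaves a calculable two-loop conversion rate. With two scalars a symmetry replaces the interference. The suppression then holds to all orders and for either hierarchy, and $\tau\to\mu\gamma,~3\mu$ can lie at their present limits. A tau signal accompanied by null results in the next muon experiments would favor this scenario.

Some questions remain open. The necessity of $M_{e\mu}=0$ rests on the monotonicity of $F_1/F_2$, and we have not established it for triplet fermions. The conversion results omit two-loop terms without a large logarithm. For unequal fermion masses with only the dipole cancelled, our bound (\ref{eq_general}) depends on the couplings, and an accidental cancellation between $T_1$ and $\delta T_1$ in conversion is not excluded. The masses in section 5 are illustrative and have not been tested against a recast of collider searches.

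\vspace{0.5cm}
\noindent{\Large\bf Appendix A: Loop integrals}
\vspace{0.3cm}

Let $u(s)=s/(1+s)^2$, and let all integrals run from $0$ to $\infty$. The penguin functions of Ref.~\cite{LL} have the representations
\begin{align}
F_1(r)&=\frac16\int\frac{s\,u^2\,ds}{s+r}
=\frac{2-9r+18r^2-11r^3+6r^3\ln r}{36(r-1)^4},\nonumber\\
F_2(r)&=\frac12\int\frac{u^2\,ds}{s+r}
=\frac{1-6r+3r^2+2r^3-6r^2\ln r}{12(r-1)^4},
\end{align}
as one verifies by partial fractions. The box functions are
\begin{equation}
H(r,r')=\frac14\int\frac{s\,u\,ds}{(s+r)(s+r')},\qquad
J(r,r')=\sqrt{rr'}\int\frac{u\,ds}{(s+r)(s+r')}.
\end{equation}
At equal arguments they reduce to
\begin{equation}
H(r,r)=\frac{r^2-1-2r\ln r}{4(r-1)^3},\qquad
J(r,r)=\frac{r[(r+1)\ln r-2(r-1)]}{(r-1)^3}.
\end{equation}

To derive eq (\ref{eq_box}), treat the two-component fields $\eta_x=\sum_\alpha z^*_{\alpha x}\ell_{L\alpha}$ as constant and set $j_x^\mu=\bar\eta_x\bar\sigma^\mu\eta_x$. Integrating out the octet fermions leaves a quadratic form for $(S^+,S^-)$ at momentum $q$. For each color its diagonal entries are $q^2-m_0^2\pm A$ and its off-diagonal entries are $\Sigma$ and $\Sigma^\dagger$, where, up to signs that drop out,
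\begin{equation}
A=\sum_x\frac{q\cdot j_x}{q^2-m_x^2},\qquad
\Sigma=\sum_x\frac{m_x\eta_x\eta_x}{q^2-m_x^2}.
\end{equation}
The determinant is $(q^2-m_0^2)^2-A^2-\Sigma\Sigma^\dagger$. We expand its logarithm to fourth order in $\eta$ and rotate to Euclidean momenta, so that $q^\mu q^\nu\to-q_E^2g^{\mu\nu}/4$. With $s=q_E^2/m_0^2$ the result is
\begin{align}
\calL_\Box&=\frac C2\int\frac{d^4q_E}{(2\pi)^4}
\frac{A^2+\Sigma\Sigma^\dagger}{(q_E^2+m_0^2)^2}\nonumber\\
&=-\frac{C}{32\pi^2m_0^2}\sum_{x,y}
\Big[H_{xy}\,j_x\cdot j_y-J_{xy}(\eta_x\eta_x)(\bar\eta_y\bar\eta_y)\Big].
\end{align}
The Fierz identity $2(\eta_x\eta_x)(\bar\eta_y\bar\eta_y)=(\bar\eta_y\bar\sigma^\mu\eta_x)(\bar\eta_y\bar\sigma_\mu\eta_x)$ and the symmetry of the operator under $\alpha\leftrightarrow\beta$ then give eq (\ref{eq_box}).

For the monotonicity of $F_1/F_2$, we write the following difference as a double integral and symmetrize it in the integration variables:
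\begin{equation}
F_1(r')F_2(r)-F_1(r)F_2(r')=\frac{r'-r}{24}\iint
\frac{u(s)^2u(t)^2(s-t)^2\,ds\,dt}{(s+r)(s+r')(t+r)(t+r')}.
\end{equation}
It is strictly positive for $r'>r$.

It remains to prove eq (\ref{eq_ineq}). We have $u\le1/4$, $\int u^2ds=1/3$ and $\int u^3ds=1/20$. Both $1/(s+r)$ and $1/(s+r')$ decrease with $s$, so Chebyshev's integral inequality with the weight $u^2$ gives
\begin{equation}
\frac{J(r,r')}{\sqrt{rr'}}\ge4\int\frac{u^2\,ds}{(s+r)(s+r')}
\ge12\int\frac{u^2\,ds}{s+r}\int\frac{u^2\,ds}{s+r'}=48F_2(r)F_2(r').
\end{equation}
At equal arguments the Cauchy--Schwarz inequality gives the stronger result
\begin{equation}
4F_2(r)^2\le\int u^3ds\int\frac{u\,ds}{(s+r)^2}=\frac{J(r,r)}{20r}.
\end{equation}

\end{document}
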